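# A short proof of Sabitova's theorem on endomorphisms of toroidal solenoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a nonsingular $n\times n$ integer matrix with irreducible characteristic polynomial, and let $G_A=\bigcup_k A^{-k}\mathbb Z^n$. Sabitova proved that, under a coprimality hypothesis, $\operatorname{End}(G_A)$ embeds in a ring of $S$-integers of the field generated by an eigenvalue of $A$. We give a one-page proof that uses only linear algebra and the multiplicativity of the index of a subgroup. If $\operatorname{End}(G_A)\otimes\mathbb Q$ has dimension $m$ over $\mathbb Q[A]$, then it contains an $m$-th root of every prime. The determinants and indices of these roots force $m=1$. The proof works under a weaker coprimality hypothesis, which is the best possible of its kind.

## 1. The theorem and its background

Let $A\in M_n(\mathbb Z)$ be nonsingular, with characteristic polynomial $h$. Put
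$$G=G_A=\bigcup_{k\ge0}A^{-k}\mathbb Z^n\subseteq\mathbb Q^n .$$
The union is increasing, so $G$ is a group, and $AG=G$. It is the character group of the toroidal solenoid defined by the transpose $A^t$.

For a prime $p$, let $t_p$ be the multiplicity of $0$ as a root of $h$ modulo $p$. Thus $t_p=0$ unless $p\mid\det A$. Put
$$d=\gcd(n,t_2,t_3,t_5,\dots).$$

Let $\lambda$ be a root of $h$, let $K=\mathbb Q(\lambda)$, and let $S_\lambda$ be the set of prime ideals of $\mathcal O_K$ dividing $\lambda$. Then $\mathcal O_K[\lambda^{-1}]$ is the ring of $S_\lambda$-integers, and its units are the $S_\lambda$-units.

**Theorem 1.** *Suppose that $h$ is irreducible and $d=1$. Then every endomorphism of $G$ has the form $f(A)$ with $f\in\mathbb Q[x]$, and $f(A)\mapsto f(\lambda)$ is a ring embedding*
$$\iota:\operatorname{End}(G)\hookrightarrow\mathcal O_K[\lambda^{-1}].$$
*It restricts to an embedding of $\operatorname{Aut}(G)$ in the group of $S_\lambda$-units.*

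In particular, $\operatorname{End}(G)$ is commutative. Since the $S_\lambda$-units are finitely generated, $\operatorname{Aut}(G)$ is a finitely generated abelian group.

### Previous results

Sabitova [S3, §4, Proposition 8] proved this conclusion under the hypotheses that $h$ is irreducible, that $0<t_p<n$ for some prime $p$, and that $\gcd(n,t_p)=1$ for some prime $p$. This is the main result of [S3]. Her hypotheses imply $d=1$, so Theorem 1 contains it.

Her proof, on which the sequel [S4] also relies, is the only written proof I know. It has four ingredients:

1. the decomposition $G\otimes\mathbb Z_p\cong\mathbb Q_p^{t_p}\oplus\mathbb Z_p^{n-t_p}$ [S1, Proposition 3.8];
2. a description of the divisible summand, after extension of scalars, by eigenvectors of $A$ [S2, Lemma 4.1];
3. an argument with blocks for the Galois action on the roots of $h$;
4. a triangularization theorem of Newman and Thompson over rings of algebraic integers [NT].

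Classical structure theory offers another route, although I have not seen it applied to this statement. The Jacobson–Bourbaki theorem [J, §8.2] identifies $\operatorname{End}(G)\otimes\mathbb Q$ with a matrix algebra over a subfield of $K$. The quasi-decomposition theory of Beaumont–Pierce [BP] and Reid [R] shows that $G$ is, up to finite index, a power of one strongly indecomposable group. Comparing ranks and $p$-ranks, with the help of ingredient 1, then leads to commutativity when $d=1$.

### What is new

The contribution is the proof in Section 2. It uses none of the four ingredients above and none of the structure theory. There are no $p$-adic numbers, splitting fields or Galois groups, and neither $G$ nor its endomorphism algebra is decomposed. Instead we write down a matrix $T$ with $T^m=pI$, and take determinants and indices in that equation.

Two pieces of the argument are known, and both are proved here. The choice of evaluation vectors in Step 1 is the elementary opening move of the usual proof of the Jacobson–Bourbaki theorem (cf. [H], [J]). The formula in Step 2 also follows from [S1, Proposition 3.8].

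Sections 3 and 4 are not needed for the proof. Section 3 shows that $d=1$ is strictly weaker than Sabitova's hypothesis, and cannot be weakened further in terms of $n$ and the $t_p$ alone. Section 4 recovers the principal applications in [S3].

## 2. Proof of Theorem 1

Since $\mathbb Z^n\subseteq G\subseteq\mathbb Q^n$, every endomorphism of $G$ is given by a unique rational matrix. Its columns are the images of the standard basis vectors $e_1,\dots,e_n$. Let
$$E=\{T\in M_n(\mathbb Q):\ cTG\subseteq G\text{ for some integer }c\ge1\}.$$
This is a $\mathbb Q$-algebra containing $\operatorname{End}(G)$, and hence containing $\mathbb Q[A]$.

As $h$ is irreducible, $f(A)\mapsto f(\lambda)$ identifies $\mathbb Q[A]$ with the field $K$, which has degree $n$. Left multiplication makes $\mathbb Q^n$ and $E$ into vector spaces over $K$, and $\dim_K\mathbb Q^n=1$. Put
$$m=\dim_K E .$$
Fix any prime $p$. We show that $m$ divides both $n$ and $t_p$.

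**Step 1: $E$ contains an $m$-th root of $p$.**

The $n$ maps $E\to\mathbb Q^n$ given by $T\mapsto Te_j$ are $K$-linear. Their target is one-dimensional, so we may regard them as linear forms on $E$. Their common kernel is zero, so some $m$ of them form a basis of the dual space. Call the corresponding standard vectors $v_1,\dots,v_m$. Then
$$E\longrightarrow(\mathbb Q^n)^m,\qquad T\longmapsto(Tv_1,\dots,Tv_m)$$
is a bijection.

By surjectivity, there is $T\in E$ with
$$Tv_i=v_{i+1}\quad(1\le i<m),\qquad Tv_m=pv_1 .$$
The elements $T^m$ and $pI$ of $E$ agree on every $v_i$. By injectivity,
$$T^m=pI. \tag{1}$$

**Step 2: $[G:cG]$ is finite for every integer $c\ge1$, and $[G:pG]=p^{\,n-t_p}$.**

The image $H$ of $\mathbb Z^n$ in $G/cG$ is finite. The automorphism of $G/cG$ induced by $A$ maps $H$ into itself, and therefore onto itself. So $A^{-k}H=H$ for all $k$, which gives $G/cG=H$.

A vector $x\in\mathbb Z^n$ lies in $pG$ exactly when $A^kx\in p\mathbb Z^n$ for some $k\ge0$. Hence $G/pG$ is the quotient of $\mathbb F_p^n$ by the generalized $0$-eigenspace of $A$ modulo $p$. That subspace has dimension $t_p$.

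**Step 3: determinants and indices.**

Taking determinants in (1) gives $(\det T)^m=p^n$. Since $\det T$ is rational, $m\mid n$.

For injective endomorphisms $U,V$ of $G$ we have
$$[G:UVG]=[G:UG]\,[UG:UVG]=[G:UG]\,[G:VG].$$
Choose $c\ge1$ with $cT\in\operatorname{End}(G)$. By (1), $(cT)^m=c^mpI$, so $cT$ is injective and
$$[G:cTG]^m=[G:cG]^m\,[G:pG]=[G:cG]^m\,p^{\,n-t_p}.$$
The right side is finite by Step 2. Comparing exponents of $p$ gives $m\mid n-t_p$, and hence $m\mid t_p$.

**Conclusion.**

Since $p$ was arbitrary,
$$m\mid d. \tag{2}$$
Now we use $d=1$. It gives $m=1$, that is, $E=\mathbb Q[A]$. So every endomorphism of $G$ has the form $f(A)$, and $\iota$ is a ring embedding into $K$.

If $f(A)\in\operatorname{End}(G)$, its columns lie in $G$, so $A^kf(A)$ is an integer matrix for some $k\ge0$. Its eigenvalue $\lambda^kf(\lambda)$ is therefore an algebraic integer, and $f(\lambda)\in\mathcal O_K[\lambda^{-1}]$. Finally, $\iota$ preserves $1$, so it takes units to units. ∎

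## 3. The hypothesis $d=1$

Let $A$ have characteristic polynomial
$$h=x^6+10x^3+15x^2+30,$$
which is irreducible by Eisenstein's criterion at $5$. Here $t_2=2$, $t_3=3$, $t_5=6$, and all other $t_p$ vanish. No $t_p$ is coprime to $n=6$, so the result of [S3] does not apply. Theorem 1 does apply, since $d=1$.

The proof of (2) used only the irreducibility of $h$. The next result shows that (2) is sharp. We leave aside the case in which all $t_p$ vanish, since then $G=\mathbb Z^n$ and $m=n=d$.

**Proposition 2.** *Let $n\ge1$. Prescribe integers $t_p\in\{0,\dots,n\}$ such that $P=\{p:t_p>0\}$ is finite and nonempty, and let $d=\gcd(n,t_2,t_3,\dots)$. Then some nonsingular $A\in M_n(\mathbb Z)$ with irreducible characteristic polynomial has these invariants and satisfies $m=d$. If $d>1$, then $\operatorname{End}(G_A)$ is not commutative.*

*Proof.* Put $r=n/d$. By the Chinese remainder theorem there is $g=x^r+a_{r-1}x^{r-1}+\dots+a_0\in\mathbb Z[x]$ with $a_0=\prod_{p\in P}p$ such that, for each $p\in P$, the root $0$ of $g$ modulo $p$ has multiplicity $t_p/d$.

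We may take $g$ irreducible. This is automatic if $r=1$. If $r\ge2$, add a multiple of $a_0$ to $a_{r-1}$ so that
$$|a_{r-1}|>1+|a_{r-2}|+\dots+|a_0|.$$
Perron's criterion [P] says that a monic integer polynomial satisfying this inequality, with $a_0\ne0$, is irreducible.

Let $\lambda$ be a root of $h(x)=g(x^d)$, and put $\mu=\lambda^d$. The norm of $\mu$ from $\mathbb Q(\mu)$ to $\mathbb Q$ is $\pm a_0$, which is squarefree and not $\pm1$. So $\mu$ has valuation $1$ at some prime ideal of $\mathbb Q(\mu)$, and $x^d-\mu$ is Eisenstein at that prime. Thus $\lambda$ has degree $rd=n$, and $h$ is irreducible. By construction, $h$ has the prescribed invariants $t_p$.

Let $A$ be the matrix of multiplication by $\lambda$ on $\mathbb Z[\lambda]$. Then
$$G_A\cong\mathbb Z[\lambda^{\pm1}]=\bigoplus_{i=0}^{d-1}\lambda^i\,\mathbb Z[\mu^{\pm1}].$$
So $\operatorname{End}(G_A)$ contains $M_d(\mathbb Z[\mu^{\pm1}])$, which is not commutative if $d>1$. It also follows that $mn=\dim_{\mathbb Q}E\ge d^2r=dn$. Together with (2), this gives $m=d$. ∎

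## 4. Consequences

Assume the hypotheses of Theorem 1. They depend only on $h$, so they hold for $A^t$ as well. Under Sabitova's hypotheses, the statements below appear in [S3] and [S4].

**The endomorphism ring.** Let $C=\mathbb Q[A]\cap M_n(\mathbb Z)$. Then
$$\operatorname{End}(G)=C[A^{-1}].$$
The inclusion $\subseteq$ was shown at the end of Section 2. Conversely, $A^{-1}$ preserves $G$, and so does every integer matrix commuting with $A$. Since $C$ is a finitely generated abelian group, $\operatorname{End}(G)$ is a finitely generated $\mathbb Z[A^{\pm1}]$-module.

**Solenoids and periodic points.** The solenoid $\mathbb S_A=\varprojlim(\mathbb R^n/\mathbb Z^n,A)$ is the Pontryagin dual of $\Gamma=G_{A^t}$. By Theorem 1, its continuous endomorphisms commute with one another, and in particular with the shift.

Let $\alpha$ be such an endomorphism. Its dual is multiplication by some $\xi\in R=\mathcal O_K[\lambda^{-1}]$. For every $k\ge1$ with $\xi^k\ne1$,
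$$\#\operatorname{Fix}(\alpha^k)=\prod_{v\in S_\lambda\cup S_\infty}|\xi^k-1|_v .$$
Here $S_\infty$ is the set of infinite places, and the absolute values are normalized so that the product formula holds. See [CEW] and [M] for earlier formulas of this type. In [S3] the formula is derived from an adelic model of $\mathbb S_A$, but an index computation suffices.

Put $\eta=\xi^k-1$, so that $\operatorname{Fix}(\alpha^k)$ is dual to $\Gamma/\eta\Gamma$. Identify $\mathbb Q^n$ with $K$ so that $A^t$ acts as $\lambda$, and rescale so that $\mathbb Z^n\subseteq\mathcal O_K$. Then $c\mathcal O_K\subseteq\mathbb Z^n$ for some integer $c\ge1$. Hence $cR\subseteq\Gamma\subseteq R$, and $[R:\Gamma]=[\eta R:\eta\Gamma]$ is finite. Computing $[R:\eta\Gamma]$ through $\Gamma$ and through $\eta R$ gives
$$[\Gamma:\eta\Gamma]=[R:\eta R]=\prod_{\mathfrak p\notin S_\lambda}|\eta|_{\mathfrak p}^{-1}.$$
The product formula finishes the proof.

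**Odometers.** The linear representation group of the odometer $\varprojlim\mathbb Z^n/A^k\mathbb Z^n$ consists of the $U\in GL_n(\mathbb Z)$ such that for every $j\ge0$ there is $k\ge0$ with $A^{-j}UA^k\in M_n(\mathbb Z)$ [CP, Lemma 2.6]. After transposition, this condition says that $U^t\in\operatorname{End}(G_{A^t})$. Theorem 1 then gives $UA=AU$. Conversely, if $UA=AU$, the condition holds with $k=j$. So this group is the centralizer of $A$ in $GL_n(\mathbb Z)$.
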